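\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\allowdisplaybreaks

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\jpsi}{J/\psi}
\newcommand{\vv}{\langle v^2\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\mbar}{\overline{m}_c}

\begin{document}

\title{Relativistic correction and renormalon cancellation in exclusive
double $J/\psi$ production at $\bm{B}$ factories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The next-to-next-to-leading order (NNLO) prediction for $e^+e^-\to\jpsi+\jpsi$ by Sang {\it et al.},
$2.13^{+0.30}_{-0.06}$ fb, holds at lowest order in the quark velocity $v$, and its error leaves out the
relativistic correction, the NRQCD matrix element and the charm mass.
In this work we derive the ${\cal O}(v^2)$ correction to every polarized amplitude in closed form,
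retaining the full dependence on $M_{\jpsi}^2/s$.
Once the entire amplitude is normalized to the measured $\jpsi$ decay constant, this correction also fixes the leading
infrared renormalon of the perturbative series. The renormalon cancels when the ${\cal O}(v^2)$ matrix element is
expressed through the $\jpsi$ mass and the $\overline{\rm MS}$ charm mass, as we show in the large-$\beta_0$ limit.
Combined with the known two-loop coefficients, this yields a cross section with no NRQCD matrix element
or factorization scale left in it. The renormalization-scale band shrinks from $0.36$ fb to $0.04$ fb.
We also compute the interference with $Z$ exchange, which is below $0.1\%$.
At $\sqrt{s}=10.58$ GeV and for $\Gamma_{ee}=5.56$ keV we obtain $\sigma(e^+e^-\to\jpsi+\jpsi)=1.96\pm0.05$ fb,
where the error includes estimates of the uncalculated orders in both $\alpha_s$ and $v$.
The $\jpsi+\psi(2S)$ and $\psi(2S)+\psi(2S)$ channels are predicted at the same order.
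\end{abstract}

\maketitle

\section{Introduction}

A pair of neutral vector mesons is even under charge conjugation, so it cannot be created by one virtual photon.
At $B$ factories such pairs arise from two photons, chiefly with each photon converting into one meson.
\texttt{BaBar} has observed this mechanism in the $\rho^0\rho^0$ and $\rho^0\phi$ channels~\cite{BaBar}.
For $\jpsi+\jpsi$, \texttt{Belle} has set a limit of $9.1$ fb on the cross section times the branching fraction
into more than two charged tracks~\cite{Belle}. The full \texttt{Belle} 2 data set should allow a measurement.

The theory of this process began with the tree-level study of Bodwin, Lee and Braaten~\cite{BLB}
in the non-relativistic QCD (NRQCD) factorization approach~\cite{BBL}.
In 2006 Davier, Peskin and Snyder fixed the photon-fragmentation amplitude by the leptonic width of $\jpsi$~\cite{DPS}.
Bodwin, Braaten, Lee and Yu added the non-fragmentation amplitude and arrived at $1.69\pm0.35$ fb~\cite{BBLY}.
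The one-loop correction is due to Gong and Wang~\cite{GW}.
Relativistic effects were studied by Braguta, at leading twist in the light-cone approach, with the result $2.02\pm0.25$ fb~\cite{Braguta}.
Fan, Lee and Yu resummed a class of them numerically and, together with the one-loop correction, found $1$ to $1.5$ fb~\cite{FLY}.

In 2023 Sang, Feng, Jia, Mo, Pan and Zhang computed the two-loop correction at lowest order in $v$~\cite{Sang}.
With the measured decay constant in the fragmentation amplitude and a potential-model matrix element in the remainder,
they predicted $2.13^{+0.30}_{-0.06}$ fb. This error reflects the renormalization scale alone.
Huang {\it et al.} confirmed the two-loop coefficients, and obtained $1.76^{+2.42}_{-1.66}$ fb from the square of the
NNLO amplitude~\cite{Huang}. More recently, Maxia {\it et al.} have reorganized the NNLO corrections to several quarkonium
processes, this one among them, by including soft contributions~\cite{Maxia}\footnote{We make no numerical comparison with that
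scheme. Any process-independent redefinition of the leading NRQCD matrix element drops out of the formulas below.
The color-octet channels of Ref.~\cite{octet} contain additional hadrons and do not enter the two-body cross section.}.

The purpose of this work is to carry the NNLO prediction to relative order $v^2$ and to remove its nonperturbative inputs.
Our main analytic result is the complete tree-level ${\cal O}(v^2)$ amplitude, Eq.~\eqref{main}.
It supplies the missing term of the velocity expansion, and it also determines the leading renormalon of the series in $\alpha_s$.
Canceling this renormalon reduces the two-loop coefficient of the interference term by a factor of two or more at every tabulated angle.
The cross section is then predicted from $M_{\jpsi}$, $\Gamma_{ee}$, $\alpha_s$ and the $\overline{\rm MS}$ charm mass,
with an estimated theoretical error of about $3\%$.

We perform no new loop calculation: the one- and two-loop coefficients are those of Ref.~\cite{Sang}.
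Two ideas are also borrowed. Normalizing the non-fragmentation amplitude to the leptonic width appears in various forms in
Refs.~\cite{Braguta,Huang}, and in Ref.~\cite{PMC} for $\jpsi+\eta_c$.
The cancellation of renormalons against ${\cal O}(v^2)$ matrix elements was established for quarkonium decays by
Braaten and Chen~\cite{BraatenChen} and by Bodwin and Chen~\cite{BodwinChen}.

Section~\ref{sec:fr} fixes the notation and lists the polarized fragmentation amplitudes.
Section~\ref{sec:strategy} sets up the factorization formula.
The non-fragmentation amplitude is derived through ${\cal O}(v^2)$ in Sec.~\ref{sec:tree},
and is combined with the radiative corrections in Sec.~\ref{sec:nnlo}.
Section~\ref{sec:ren} examines the renormalon cancellation, and Sec.~\ref{sec:sum} contains a summary.
Appendix~\ref{app:Z} treats $Z$ exchange, and Appendix~\ref{app:2S} the channels with $\psi(2S)$.

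\section{Polarized amplitudes for two photon fragmentation}
\label{sec:fr}

We work in the center-of-mass frame, in units where $\sqrt{s}/2=1$. With $M\equiv M_{\jpsi}$, we define
\beq
r=\rho^2=\frac{4M^2}{s}=1-\beta^2,\qquad x=\cos\theta,\qquad y=\sin\theta,\qquad
\zeta=\beta^2x^2,\qquad \cD=(2-r)^2-4\zeta .
\eeq
Let $e_0,X,Y,Z$ be the unit vectors along the four axes. The electron and positron carry momenta $e_0\pm k$, with
$k=(0,\bm n)$ and $\bm n=(y,0,x)$. The mesons carry $P_{1,2}=\rho\,w_{1,2}=e_0\pm\beta Z$.
Their polarization vectors $a,b$ are obtained by boosting rest-frame vectors $\bm a,\bm b\in\{X,Y,Z\}$.
The longitudinal ones are $a=(Z+\beta e_0)/\rho$ and $b=(Z-\beta e_0)/\rho$.

For massless leptons, the current $j^\mu=\bar v\gamma^\mu u$ is orthogonal to $e_0$ and $k$.
A string of three Dirac matrices reduces to
\beq
\bar v\gamma^\nu\slashed p\gamma^\mu u=S^{\mu\nu}(p)+A^{\mu\nu}(p),\qquad
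S^{\mu\nu}(p)=p^\mu j^\nu+p^\nu j^\mu-g^{\mu\nu}p\cdot j,\qquad
A^{\mu\nu}(p)c_\mu d_\nu=B(p,c,d),
\eeq
where $B$ is the totally antisymmetric part of $\bar v\slashed p\slashed c\slashed d u$.
It is dual to the axial current, hence proportional to $e_0\wedge k\wedge j$.
The Dirac equation gives $B(c,k,e_0)=c\cdot j$ for $c$ orthogonal to $e_0$ and $k$, which fixes
\beq
B(p,c,d)=\det\begin{pmatrix} e_0\cdot p& k\cdot p& j\cdot p\\ e_0\cdot c& k\cdot c& j\cdot c\\ e_0\cdot d& k\cdot d& j\cdot d\end{pmatrix}.
\eeq
For photons with momenta $K_1=e_0+\delta$ (index $\mu$) and $K_2=e_0-\delta$ (index $\nu$), the two orderings along the
electron line sum to
\beq
L^{\mu\nu}(\delta)=\frac{[S+A]^{\mu\nu}(k-\delta)}{(k-\delta)^2}+\frac{[S-A]^{\mu\nu}(k+\delta)}{(k+\delta)^2}
=-2\,\frac{(1-\delta^2)[S(k)-A(\delta)]^{\mu\nu}+2k\cdot\delta\,[S(\delta)-A(k)]^{\mu\nu}}{(1-\delta^2)^2-4(k\cdot\delta)^2}.
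\label{L}
\eeq
All amplitudes are thus linear in $j$. The sum over lepton helicities can be replaced by $2s$ times a sum over the
unit vectors $\bm j_1=(x,0,-y)$ and $\bm j_2=(0,1,0)$.

The decay constant $f$ is normalized such that $\langle\jpsi|\bar c\gamma^\mu c|0\rangle=fMa^\mu$, and
$\Gamma_{ee}=4\pi e_c^2\alpha^2f^2/(3M)$. We write the full amplitude as
\beq
{\cal M}=-\frac{e^4e_c^2f^2}{M^2}\,(F+G),\qquad F=L^{\mu\nu}(\beta Z)\,a_\mu b_\nu ,
\label{FG}
\eeq
with $F$ the fragmentation part and $G$ the non-fragmentation part.
There are six independent polarization channels $i$, with multiplicities $n_i$. They are listed with their $F_i$ in Table~\ref{tab:amp}.
The cross section reads
\beq
\frac{d\sigma}{dx}=\sigma_0\sum_i n_i|F_i+G_i|^2,\qquad \sigma_0=\frac{9\pi\beta\,\Gamma_{ee}^2}{M^2s},\qquad 0\le x\le1 .
\eeq
Keeping only $F$, we recover the known result~\cite{DPS,BBLY}:
\beq
\sum_in_iF_i^2=\frac{16+6r^2}{\cD}-\frac{4r^2(2-r)^2}{\cD^2}-2,\qquad
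\sigma_{\rm fr}=\frac{2\sigma_0}{\beta}\left[\frac{4+r^2}{2-r}\ln\frac{1+\beta}{1-\beta}-2\beta\right].
\eeq
For $\sqrt s=10.58$ GeV, $M=3.0969$ GeV and $\Gamma_{ee}=5.56$ keV~\cite{BESIII}, one has $r=0.34272$,
$\sigma_0=0.25702$ fb and $\sigma_{\rm fr}=2.529$ fb.

\begin{table}[!htbp]\small
\centering
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c||c|c||c|c|c|c||c|}
\hline
$\bm a\bm b$ & $\bm j$ & $n_i$ & $-\cD F_i/2$ & $g_i^{(0)}$ & $u_1$ & $u_2$ & $u_3$ & $\chi$ & $g_i^{(2)}/g_i^{(0)}-\frac23\zeta$\\ \hline
$\frac12(XX-YY)$ & $\bm j_1$ & 2 & $(2-r)xy$ & $xy$ & 0 & $xy$ & $xy$ & 0 & $1/3$\\ \hline
$XY$, $YX$ & $\bm j_2$ & 2 & $(2-r)y$ & $y$ & 0 & $y$ & $y$ & 0 & $1/3$\\ \hline
$\frac12(XX+YY)$ & $\bm j_1$ & 2 & $rxy$ & $rxy$ & $ry$ & $xy$ & $xy$ & 0 & $r/3$\\ \hline
$ZX$, $XZ$ & $\bm j_1$ & 2 & $\rho(2x^2-2+r)$ & $\rho(x^2-y^2)$ & $2\rho x$ & $(x^2-y^2)/\rho$ & $x^2/\rho-\rho y^2$ & 1 & $(1+r)/6$\\ \hline
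$ZY$, $YZ$ & $\bm j_2$ & 2 & $\rho^3x$ & $\rho x$ & $2\rho$ & $x/\rho$ & $x/\rho$ & $x$ & $(1+r)/6$\\ \hline
$ZZ$ & $\bm j_1$ & 1 & $-2rxy$ & $-(1+r)xy$ & $-(2+r)y$ & $-2xy/r$ & $-2xy$ & 0 & $\frac{1+r^2}{3(1+r)}$\\ \hline
\end{tabular}
\caption{Polarized tree-level amplitudes and the auxiliary quantities of \eqref{aux}.
The combinations of $\bm a,\bm b,\bm j$ that are not listed vanish by reflection in the scattering plane.}
\label{tab:amp}
\end{table}

\section{Strategy of a prediction without NRQCD matrix elements}
\label{sec:strategy}

\subsection{Normalization to the decay constant}

Through relative order $v^2$, the $\jpsi$ enters the NRQCD factorization formula via two quantities,
\beq
\langle{\cal O}\rangle=\big|\langle\jpsi|\psi^\dagger\bm\sigma\cdot\bm a\,\chi|0\rangle\big|^2,\qquad
\vv=\frac{\langle\jpsi|\psi^\dagger\bm\sigma\cdot\bm a\,(-\frac i2\overleftrightarrow{\bm D})^2\chi|0\rangle}
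{m_c^2\,\langle\jpsi|\psi^\dagger\bm\sigma\cdot\bm a\,\chi|0\rangle},
\eeq
where $m_c$ is the pole mass. Both the non-fragmentation amplitude and $f^2$ are proportional to $\langle{\cal O}\rangle$.
Their ratio $G$ therefore depends on $\vv$ alone:
\beq
G_i=\frac{2r}{3}\left[g_i^{(0)}+\vv\,g_i^{(2)}\right]+\text{loop corrections}.
\label{Gexp}
\eeq
We evaluate the tree-level terms with the physical mass $M$, which defines $g_i^{(2)}$ unambiguously. Squaring $F+G$ gives
\beq
\frac{d\sigma}{dx}=\sigma_0\left\{\sum_in_iF_i^2-\frac{16r}{3\cD}\Big[U_0K_{\rm int}+U_2\vv\Big]
+\frac{4r^2}{9}\Big[W_0K_{\rm nfr}+W_2\vv\Big]\right\}+{\cal O}(\alpha_s^3,\alpha_sv^2,v^4).
\label{master}
\eeq
The functions $U_{0,2}$ and $W_{0,2}$ are computed in Sec.~\ref{sec:tree}.

The factors $K$ follow from published results. We set $a_s=\alpha_s(\mu_R)/\pi$ and
\beq
\hat a_s=a_s+a_s^2\,\frac{\beta_0}{4}\ln\frac{\mu_R^2}{m_c^2},\qquad \beta_0=\frac{25}{3},
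\eeq
for four active flavors. In Ref.~\cite{Sang}, the tree-level interference and non-fragmentation terms are proportional to
$f^2\langle{\cal O}\rangle/m_c$ and $(\langle{\cal O}\rangle/m_c)^2$, respectively. They are multiplied by
\beq
1+\hat c^{(1)}\hat a_s+\left(\hat c^{(2)}+n\gamma_{\jpsi}\ln\frac{\mu_\Lambda^2}{m_c^2}\right)a_s^2,
\label{input}
\eeq
with $n=2$ for the former and $n=4$ for the latter. Here $\mu_\Lambda$ is the factorization scale and
$\gamma_{\jpsi}=-\pi^2C_F(2C_F+3C_A)/12$. In the same conventions~\cite{CM,BSS},
\beq
f=\sqrt{\frac{2\langle{\cal O}\rangle}{M}}\left[1+\mathfrak f^{(1)}\hat a_s+
\left(\mathfrak f^{(2)}+\gamma_{\jpsi}\ln\frac{\mu_\Lambda^2}{m_c^2}\right)a_s^2\right],\qquad
\mathfrak f^{(1)}=-\frac83,\qquad \mathfrak f^{(2)}=-43.3288 .
\label{f}
\eeq
When \eqref{input} is divided by the $n$th power of the bracket in \eqref{f}, $\mu_\Lambda$ cancels and we find
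\beq
K=1+k^{(1)}\hat a_s+k^{(2)}a_s^2,\qquad k^{(1)}=\hat c^{(1)}-n\mathfrak f^{(1)},\qquad
k^{(2)}=\hat c^{(2)}-n\mathfrak f^{(2)}-n\mathfrak f^{(1)}\hat c^{(1)}+\frac{n(n+1)}{2}\big(\mathfrak f^{(1)}\big)^2 .
\label{K}
\eeq
The $\hat c^{(1,2)}$ are available for $m_c=1.5$ GeV, and we use this value in $\hat a_s$ as well.
Evaluating them at $2m_c=3.0$ GeV rather than at $M$ is an effect of order $\alpha_sv^2$.

\subsection{Elimination of $\vv$ and of the pole mass}

The NRQCD equations of motion imply the Gremm-Kapustin relation~\cite{GK}, which we write in a form linear in $m_c$:
\beq
\vv=2-\frac{4m_c}{M}+{\cal O}(v^4).
\label{GK}
\eeq
The pole mass is related to $\mbar\equiv m_c^{\overline{\rm MS}}(\mbar)$ by~\cite{Gray}
\beq
m_c=\mbar\left[1+\frac43a_s+\left(13.443-1.041\,n_l+\frac{\beta_0}{3}\ln\frac{\mu_R^2}{\mbar^2}\right)a_s^2\right],\qquad n_l=3 .
\label{pole}
\eeq
We insert \eqref{GK} and \eqref{pole} into \eqref{master}, and truncate all series at the same order in the same coupling.
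As shown in Sec.~\ref{sec:ren}, the leading factorial growth of \eqref{pole} then cancels that of the factors $K$.
The cancellation would be lost if $\vv$ were instead assigned a fixed number from a potential model.

\section{Tree-level non-fragmentation amplitude through ${\cal O}(v^2)$}
\label{sec:tree}

Let the quark and antiquark of meson $l=1,2$ carry momenta $P_l/2\pm q_l$, with $q_l\cdot P_l=0$ and $q_l^2=-m_c^2v^2$.
In the non-fragmentation diagrams each photon creates the quark of one meson and the antiquark of the other, so $\delta=q_1-q_2$.
Relative to $F$ there is a minus sign from Fermi statistics and a color factor $1/3$:
\beq
G=-\frac{r^2}{3}\left\langle\frac{L^{\mu\nu}(\delta)H_{\mu\nu}}{K_1^2K_2^2}\right\rangle,\qquad
H_{\mu\nu}={\rm Tr}[\gamma_\mu\Pi_2\gamma_\nu\Pi_1].
\label{G}
\eeq
The brackets denote the $S$-wave average, $\langle q_l^\alpha q_l^\beta\rangle=(rv^2/12)(w_l^\alpha w_l^\beta-g^{\alpha\beta})$
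to this order. The spin projector is normalized by $\langle{\rm Tr}[\gamma^\mu\Pi_1]\rangle=a^\mu$, and likewise for $\Pi_2$.
This condition performs the division by $f^2$. Matching onto NRQCD then amounts to the replacement $v^2\to\vv$.

Terms bilinear in $q_1$ and $q_2$ average to zero. It thus suffices to expand in $q\equiv q_1$ at $q_2=0$, and to add the
terms with the mesons interchanged. The exact spin-triplet projector~\cite{BP} is proportional to
$(E+m_c+\slashed q)\slashed a(1+\slashed w_1)(E+m_c+\slashed q)$, with $E=M/2$.
Its quadratic term can be averaged at once, using $\langle\slashed q\slashed a\slashed q\rangle=m_c^2v^2\slashed a/3$. This gives
\beq
4\Pi_1=\slashed a+\Big(1-\frac{v^2}{6}\Big)\slashed a\slashed w_1+\frac1\rho\Big(2q\cdot a+[\slashed q,\slashed a]\slashed w_1\Big),
\qquad 4\Pi_2=\slashed b+\slashed b\slashed w_2 .
\eeq
We use the notation $(c\vee d)_{\mu\nu}=c_\mu d_\nu+d_\mu c_\nu$ and $(c\wedge d)_{\mu\nu}=c_\mu d_\nu-d_\mu c_\nu$.
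The trace is then $4H=V+(1-v^2/6)T+(2/\rho)N$, where
\begin{subequations}
\begin{align}
V&=a\vee b-(a\cdot b)\,g,\\
T&=(w_1\cdot w_2)V+(a\cdot b)\,w_1\vee w_2-(a\cdot w_2)\,b\vee w_1-(b\cdot w_1)\,a\vee w_2+(a\cdot w_2)(b\cdot w_1)\,g,\\
N&=(q\cdot a)\,b\wedge w_2+(q\cdot b)\,a\wedge w_1-(a\cdot b)\,q\wedge w_1+(b\cdot w_1)\,q\wedge a .
\end{align}
\end{subequations}
These tensors obey $(w_1+w_2)^\mu(V+T)_{\mu\nu}=0$ and $(w_1+w_2)^\mu N_{\mu\nu}+q^\mu(V+T)_{\mu\nu}=0$, which is the Ward identity
through first order in $q$. In particular, $V+T$ has only spatial components. Inserting the polarization vectors, we find that they
form the matrix $2h/r$, with
\beq
h=D\left(\bm a\bm b^T+\bm b\bm a^T-\bm a\cdot\bm b\,{\bf 1}\right)D,\qquad D={\rm diag}(1,1,\rho).
\label{h}
\eeq

Next we expand \eqref{L} together with $K_1^2K_2^2=(1+q^2)^2-4(e_0\cdot q)^2$.
Writing $\tilde p\equiv p+2(k\cdot p)k$ for any vector $p$, we have
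\beq
-\frac{L(q)}{2K_1^2K_2^2}=\left[1-q^2+4(k\cdot q)^2+4(e_0\cdot q)^2\right]S(k)+2(k\cdot q)S(q)-A(\tilde q)+{\cal O}(q^3).
\label{Lexp}
\eeq
By \eqref{G}, $G$ equals $r^2/6$ times the averaged contraction of \eqref{Lexp} with $4H$.
At $q=0$ this contraction is $4\,\bm n^Th\bm j/r$, so that $g^{(0)}=\bm n^Th\bm j$.
For the next order we introduce
\begin{align}
u_1&=2(h\bm j)_z-j_z\,{\rm tr}\,h, & u_2&=(k\cdot a)(j\cdot b)+(k\cdot b)(j\cdot a),\nonumber\\
u_3&=(\bm n^TD^{-1}\bm a)(\bm j^TD\bm b)+(\bm a\leftrightarrow\bm b), & \chi&=-\frac\rho\beta\,B(a,b,Z),
\label{aux}
\end{align}
whose values appear in Table~\ref{tab:amp}. With a dot standing for the contraction of both indices,
there are four terms of order $v^2$:
\begin{subequations}
\label{four}
\begin{align}
\big\langle-q^2+4(k\cdot q)^2+4(e_0\cdot q)^2\big\rangle\,S(k)\cdot(V+T)&=\frac{v^2}{3r}(4+3r+4\zeta)\,g^{(0)},\\
\big\langle2(k\cdot q)S(q)\big\rangle\cdot(V+T)&=-\frac{v^2}{3r}\big(2r\,g^{(0)}+\beta^2x\,u_1\big),\\
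-\frac{v^2}{6}S(k)\cdot T&=\frac{v^2}{3r}\big(r\,u_2-2g^{(0)}\big),\\
-\frac2\rho\big\langle A(\tilde q)\cdot N\big\rangle&=\frac{v^2}{3r}\big(2\rho\beta^2\chi-2r\,u_3\big).
\end{align}
\end{subequations}
The first two use $k\cdot w_1=-\beta x/\rho$ and $e_0\cdot w_1=1/\rho$, and the third uses $S(k)\cdot V=2u_2$.
For the last, note that $A(p)\cdot(c\wedge d)=2B(p,c,d)$. The third term of $N$ averages to zero.
The second and fourth terms each produce a multiple of $(b\cdot w_1)(k\cdot w_1)B(k,a,w_1)$, and these cancel. What remains is
\beq
\big\langle A(\tilde q)\cdot N\big\rangle=-\frac{rv^2}{6}\left[B(\tilde a,b,w_2)+B(\tilde b,a,w_1)\right]
=-\frac{rv^2}{6}\left[\frac{2\beta^2}{r}\chi-\frac{2}{\rho}u_3\right],
\eeq
where $w_2-w_1=-2\beta Z/\rho$, $B(k,b,w_2)=\bm j^TD\bm b/\rho$ and $B(k,a,w_1)=\bm j^TD\bm a/\rho$ have been used.

The right-hand sides of \eqref{four} are invariant under $\bm a\leftrightarrow\bm b$, $\beta\to-\beta$,
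so the second meson doubles them. Therefore
\beq
6g^{(2)}=(2+r+4\zeta)\,g^{(0)}-\beta^2x\,u_1+r\,u_2-2r\,u_3+2\rho\beta^2\chi .
\eeq
Evaluating this row by row gives the last column of Table~\ref{tab:amp}. All six channels are summarized by a single formula:
\beq
G_{\rm tree}=\frac{2r}{3}\,\bm n^T\left[h+\vv\left(\frac23\beta^2\cos^2\theta\;h+\frac16\{D^2,h\}\right)\right]\bm j .
\label{main}
\eeq

Two limits provide checks. At threshold the correction factor becomes $1+\vv/3$ in every channel, as rotational invariance demands.
For $r\to0$, the amplitude with opposite transverse helicities should match the leading-twist formula of Ref.~\cite{Braguta}.
That formula is proportional to
\beq
f_T^2\left\langle\frac{1+\xi_1\xi_2}{(1-\xi_1^2)(1-\xi_2^2)\left[(1+\xi_1\xi_2)^2-(\xi_1+\xi_2)^2x^2\right]}\right\rangle ,
\eeq
averaged over the distribution amplitudes, with $f_T$ the tensor decay constant.
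For $\langle\xi^2\rangle=\vv/3$ and $f_T^2/f^2=1-\vv/3$ it gives the factor $1+(1+2x^2)\vv/3$,
in agreement with the first two rows of Table~\ref{tab:amp}.

Summing over the channels, we obtain the functions in \eqref{master}:
\begin{subequations}
\label{UW}
\begin{align}
U_0&=(2-r)(1+r)-5r\zeta-2\zeta^2,\\
U_2&=\tfrac16\left[(2-r)(2+r+r^2)+(8-11r^2)\zeta-4(1+6r)\zeta^2-8\zeta^3\right],\\
W_0&=2(1+r)+(1-3r)\zeta-3\zeta^2,\\
W_2&=\tfrac23\left[2+r+r^2+(5+3r-3r^2)\zeta-(1+9r)\zeta^2-6\zeta^3\right].
\end{align}
\end{subequations}
At $M=2m_c$, $U_0$ and $W_0$ reproduce the tree-level coefficients of Ref.~\cite{Sang}.
The angular integration is elementary, since the moments $I_n=\int_0^1dx\,\zeta^n/\cD$ satisfy
\beq
I_0=\frac{1}{2\beta(2-r)}\ln\frac{1+\beta}{1-\beta},\qquad
I_n=\frac14\left[(2-r)^2I_{n-1}-\frac{\beta^{2n-2}}{2n-1}\right].
\eeq
At $\sqrt s=10.58$ GeV, $I_0,\dots,I_3$ equal $0.84039$, $0.32705$, $0.16979$ and $0.09498$. The tree-level contributions are then
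\beq
\sigma_{\rm int}=-\big(0.4557+0.2180\vv\big)\ {\rm fb},\qquad
\sigma_{\rm nfr}=\big(0.0325+0.0278\vv\big)\ {\rm fb}.
\label{treenum}
\eeq

\section{Cross section at NNLO with the relativistic correction}
\label{sec:nnlo}

Table~\ref{tab:loop} quotes the coefficients $\hat c^{(1,2)}$ of Ref.~\cite{Sang}, along with the $k^{(1,2)}$ that follow from \eqref{K}.
We average the latter over $x$, with weight $U_0/\cD$ for the interference term and $W_0$ for the non-fragmentation term.
The trapezoidal rule on the ten tabulated points, with the last point extended to $x=1$, gives
\beq
\langle k^{(1)}_{\rm int}\rangle=2.95,\qquad \langle k^{(2)}_{\rm int}\rangle=14.9,\qquad
\langle k^{(1)}_{\rm nfr}\rangle=4.27,\qquad \langle k^{(2)}_{\rm nfr}\rangle=35.0 .
\label{avg}
\eeq
As a test, the same rule gives $0.480$ for the average of $U_2/U_0$, whose exact value is $0.478$.
Even a $2\%$ error in \eqref{avg} would move the cross section by only $0.003$ fb. Combining \eqref{treenum} and \eqref{avg}, we have
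\beq
\sigma=\left[2.106-0.190\vv-1.205\,\hat a_s-5.65\,a_s^2\right]{\rm fb}.
\label{sigmapole}
\eeq
With $\mbar=1.273$ GeV~\cite{PDG}, Eqs.~\eqref{GK} and \eqref{pole} yield $\vv=0.356-2.192\,\hat a_s-18.47\,a_s^2$. Hence
\beq
\sigma=\left[2.038-0.788\,\hat a_s-2.13\,a_s^2\right]{\rm fb}.
\label{sigmabar}
\eeq
The one-loop coefficient has decreased by $35\%$ and the two-loop coefficient by $62\%$.
The reduction also holds locally in $\theta$. The two-loop coefficient of the interference term becomes
$\bar k^{(2)}_{\rm int}=k^{(2)}_{\rm int}-18.47\,U_2/U_0$, which is less than half of $k^{(2)}_{\rm int}$ throughout Table~\ref{tab:loop}.

\begin{table}[!htbp]\small
\centering
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c||c|c|c|c||c|c|c|}
\hline
$\cos\theta$ & $\hat c^{(1)}_{\rm int}$ & $\hat c^{(2)}_{\rm int}$ & $\hat c^{(1)}_{\rm nfr}$ & $\hat c^{(2)}_{\rm nfr}$ &
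$k^{(1)}_{\rm int}$ & $k^{(2)}_{\rm int}$ & $k^{(1)}_{\rm nfr}$ & $k^{(2)}_{\rm nfr}$ & $U_2/U_0$ & $\bar k^{(2)}_{\rm int}$ & $d\sigma/dx$ (fb)\\ \hline
0     & $-3.70$ & $-80.17$ & $-7.41$ & $-146.07$ & 1.63 & 8.1  & 3.26 & 19.3 & 0.305 & 2.4  & 0.60\\
0.140 & $-3.63$ & $-80.31$ & $-7.32$ & $-146.16$ & 1.70 & 8.3  & 3.35 & 20.2 & 0.315 & 2.5  & 0.62\\
0.287 & $-3.38$ & $-80.71$ & $-7.03$ & $-146.32$ & 1.95 & 9.3  & 3.64 & 23.1 & 0.345 & 2.9  & 0.69\\
0.384 & $-3.12$ & $-81.08$ & $-6.73$ & $-146.26$ & 2.21 & 10.3 & 3.94 & 26.4 & 0.376 & 3.3  & 0.78\\
0.531 & $-2.58$ & $-81.67$ & $-6.15$ & $-145.26$ & 2.75 & 12.6 & 4.52 & 33.6 & 0.440 & 4.4  & 1.02\\
0.677 & $-1.85$ & $-82.00$ & $-5.49$ & $-141.75$ & 3.48 & 16.1 & 5.18 & 44.1 & 0.520 & 6.5  & 1.52\\
0.775 & $-1.27$ & $-81.77$ & $-5.11$ & $-136.51$ & 4.06 & 19.4 & 5.56 & 53.4 & 0.583 & 8.7  & 2.23\\
0.872 & $-0.73$ & $-80.64$ & $-5.07$ & $-126.82$ & 4.60 & 23.5 & 5.60 & 63.5 & 0.648 & 11.5 & 3.83\\
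0.970 & $-1.34$ & $-76.57$ & $-6.33$ & $-108.69$ & 3.99 & 24.3 & 4.34 & 68.2 & 0.690 & 11.5 & 9.76\\
0.999 & $-3.62$ & $-71.75$ & $-7.42$ & $-100.20$ & 1.71 & 16.9 & 3.25 & 65.1 & 0.664 & 4.7  & 11.30\\ \hline
\end{tabular}
\caption{Loop coefficients from Table I of Ref.~\cite{Sang}, and their counterparts after normalization to $f$.
The last three columns give the relativistic coefficient, the two-loop coefficient after the renormalon cancellation,
and our angular distribution at $\mu_R=\sqrt s/2$.}
\label{tab:loop}
\end{table}

We take $\alpha_s(M)=0.250$, which corresponds to $\alpha_s(M_Z)\simeq0.118$, with two-loop running.
For a direct comparison with Ref.~\cite{Sang}, we adopt its central scale $\mu_R=\sqrt s/2$ and its range from $1.5$ GeV to $\sqrt s$.
The results are collected in Table~\ref{tab:sigma}. The NNLO band is $0.36$ fb wide in Ref.~\cite{Sang}.
Normalization to $f$ narrows it to $0.087$ fb, and the relativistic term narrows it further to $0.043$ fb.
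The NNLO correction in \eqref{sigmabar} stays between $-0.026$ and $-0.029$ fb at all four scales.

\begin{table}[!htbp]
\centering
\setlength{\tabcolsep}{7pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cc|ccc|ccc}
\hline
 & & \multicolumn{3}{c|}{Eq.~\eqref{sigmapole} with $\vv=0$} & \multicolumn{3}{c}{Eq.~\eqref{sigmabar}}\\
$\mu_R$ & $\alpha_s(\mu_R)$ & LO & NLO & NNLO & LO & NLO & NNLO\\ \hline\hline
1.5 GeV     & 0.345 & 2.106 & 1.974 & 1.906 & 2.038 & 1.952 & 1.926\\
$M$         & 0.250 & 2.106 & 2.010 & 1.951 & 2.038 & 1.976 & 1.947\\
$\sqrt s/2$ & 0.209 & 2.106 & 2.026 & 1.973 & 2.038 & 1.986 & 1.958\\
$\sqrt s$   & 0.173 & 2.106 & 2.040 & 1.993 & 2.038 & 1.995 & 1.969\\ \hline
\end{tabular}
\caption{Total cross section (in fb) for $e^+e^-\to\jpsi+\jpsi$ at $\sqrt s=10.58$ GeV.}
\label{tab:sigma}
\end{table}

We estimate the remaining theoretical error as follows.
\begin{enumerate}
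\item The scale variation gives $^{+0.011}_{-0.032}$ fb. We assign $\pm0.032$ fb, which also exceeds the whole NNLO correction.
\item The ${\cal O}(\alpha_sv^2)$ and ${\cal O}(v^4)$ terms are not included. In units of $|\sigma_{\rm int}+\sigma_{\rm nfr}|=0.423$ fb
at lowest order, the coefficients of $\alpha_s$ and $v^2$ in \eqref{sigmapole} have magnitudes $0.91$ and $0.45$.
We give each missing term a unit coefficient and take $\alpha_s=v^2=0.25$, which amounts to $\pm0.026$ fb for each.
\item A shift of $10$ MeV in $\mbar$ changes $\sigma$ by $0.003$ fb, and a shift of $0.005$ in $\alpha_s(M)$ changes it by $0.002$ fb.
The light-by-light diagrams are negligible~\cite{Huang}.
\end{enumerate}
The interference with $Z$ exchange is $-0.0015$ fb (Appendix~\ref{app:Z}). Including it and adding the errors in quadrature, we arrive at
\beq
\sigma(e^+e^-\to\jpsi+\jpsi)=(1.96\pm0.05)\ {\rm fb}\times\left(\frac{\Gamma_{ee}}{5.56\ {\rm keV}}\right)^2 .
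\label{final}
\eeq
The error is an estimate of missing orders, not a bound. The experimental error of $\Gamma_{ee}$, about $2\%$, enters separately
through the last factor. As in Refs.~\cite{Sang,Huang}, QED radiative corrections are not included, so \eqref{final} should be compared
with data from which they have been unfolded.

Our result lies below the band of Ref.~\cite{Sang}, for an identifiable reason. That work takes
$\langle{\cal O}\rangle=0.387\ {\rm GeV}^3$ at $\mu_\Lambda=1$ GeV. At $\mu_R=\sqrt s/2$, Eq.~\eqref{f} converts this into
$f=0.31$ GeV, or $0.26$ GeV if $f^2$ is re-expanded, whereas the measured value is $0.403$ GeV.
The non-fragmentation amplitude is thereby normalized too low relative to the fragmentation amplitude,
and the destructive interference is weakened.

With $50\ {\rm ab}^{-1}$, Eq.~\eqref{final} corresponds to about $10^5$ produced pairs, or about $1400$ four-lepton events before
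acceptance and radiative effects. The theoretical error is thus comparable to the best statistical error attainable in that mode.

\section{Examination of the renormalon cancellation}
\label{sec:ren}

We now show why \eqref{sigmabar} behaves better than \eqref{sigmapole}, adapting the arguments of
Refs.~\cite{BraatenChen,BodwinChen} to the two-meson amplitude.
In the large-$\beta_0$ limit, the residue of the Borel pole at $u=1/2$ is a universal multiple of the term linear in a gluon mass
$\lambda$ in the one-loop correction~\cite{Beneke}. Terms nonanalytic in $\lambda^2$ originate from loop momenta of order $\lambda$.
They are therefore given by tree-level coefficients times one-loop NRQCD matrix elements, taken at $q_1=q_2=0$.
Each derivative in an operator costs a factor $\lambda/m_c$, and a field strength costs $\lambda^2/m_c^2$.
Potential exchange within one pair supplies a single enhancement $m_c/\lambda$. There are four cases.
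\begin{enumerate}
\item The gluon connects the two pairs. Each pair ends in a color singlet with equal quark and antiquark velocities,
so its leading eikonal couplings cancel. This costs one power of $\lambda/m_c$ per pair, and the contribution is of order $\lambda^2$.
\item The gluon dresses the operator $\psi^\dagger\bm\sigma\chi$ of one pair. The same correction occurs in $f$ and drops out of $G$.
This removes the $1/\lambda$ Coulomb term together with the associated linear terms.
\item The gluon dresses an operator with one derivative, with two derivatives in a $D$ wave, or with a field strength.
The first is excluded by parity. The second vanishes at order $\lambda$ because Coulomb exchange is isotropic.
The third has no potential enhancement and starts at order $\lambda^2$ or higher.
\item The gluon dresses the $S$-wave operator with two derivatives. Coulomb exchange then gives a linear term:
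\beq
\delta\langle v^2\rangle_{c\bar c}=\int\frac{d^3l}{(2\pi)^3}\,\frac{\bm l^2}{m_c^2}\,\frac{m_c}{\bm l^2}\,
\frac{4\pi C_F\alpha_s}{\bm l^2+\lambda^2}\bigg|_{\rm nonanalytic}=-C_F\alpha_s\frac{\lambda}{m_c}.
\eeq
\end{enumerate}
The loop correction in \eqref{Gexp} consequently contains the linear term
\beq
\delta G_i=-\frac{2r}{3}\,g_i^{(2)}\,C_F\alpha_s\frac{\lambda}{m_c},
\label{res}
\eeq
so that \eqref{main} fixes the leading renormalon in every polarization channel and at every angle.
The pole mass, in turn, contains $\delta m_c=-C_F\alpha_s\lambda/2$, while $\mbar$ and $M$ have no such term~\cite{Beneke}.
Through \eqref{GK}, $\vv$ acquires $+C_F\alpha_s\lambda/m_c$ at leading order in $v$. Inserted in \eqref{Gexp}, this cancels \eqref{res}.
Beyond the large-$\beta_0$ limit the cancellation is expected from NRQCD factorization, but we have not derived it diagrammatically.
Equation~\eqref{sigmabar} is a valid fixed-order result in either case.

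One may ask whether this asymptotic behavior is already visible at two loops. The light-quark loop terms of Ref.~\cite{Huang}
offer an independent test. That work expands $d\sigma/dx\propto f_0+f_1\alpha_s+f_2\alpha_s^2$.
We take the coefficient of $n_l$ in $\pi^2f_2/f_0$ at $\mu_R=m_c$, and subtract the part due to the four decay constants,
$4\times\frac{11}{18}C_FT_F=1.630$. If the renormalon saturated the remainder, it would equal $-2\times1.041\,\kappa$.
Here $\kappa$ is the ratio of the $\vv$ coefficient to the lowest-order term in \eqref{master}, evaluated at $M=3$ GeV.
Table~\ref{tab:nl} shows that our tree-level result gives the right sign at all five angles, and the right size within about $50\%$
for $\cos\theta\le0.95$. At the most forward point it accounts for less than half of the remainder.

\begin{table}[!htbp]
\centering
\setlength{\tabcolsep}{8pt}
\renewcommand{\arraystretch}{1.4}
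\begin{tabular}{c|ccccc}
\hline
$\cos\theta$ & 0.193 & 0.601 & 0.800 & 0.951 & 0.999\\ \hline\hline
$\kappa$ & $-0.136$ & $-0.126$ & $-0.093$ & $-0.046$ & $-0.045$\\
Renormalon estimate & 0.28 & 0.26 & 0.19 & 0.10 & 0.09\\
Two-loop result from Ref.~\cite{Huang} & 0.19 & 0.21 & 0.19 & 0.13 & 0.22\\ \hline
\end{tabular}
\caption{Coefficient of $n_la_s^2$ in the cross section normalized to $f^4$, relative to the lowest order.}
\label{tab:nl}
\end{table}

\section{Summary}
\label{sec:sum}

The existing NNLO predictions for $e^+e^-\to\jpsi+\jpsi$ in Refs.~\cite{Sang,Huang} stop at lowest order in the velocity,
and they are sensitive to the renormalization scale and to the treatment of the leading NRQCD matrix element.

In this work we have obtained the ${\cal O}(v^2)$ correction analytically, for all polarizations and any $M_{\jpsi}^2/s$.
We have normalized the whole amplitude to the leptonic width, and expressed the remaining matrix element through $M_{\jpsi}$ and the
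$\overline{\rm MS}$ charm mass. The leading renormalon then cancels between the relativistic and radiative corrections.
At $\mu_R=\sqrt s/2$ the successive orders give $2.04$, $1.99$ and $1.96$ fb, and the NNLO scale band is eight times narrower than
that of Ref.~\cite{Sang}. Our final result is $1.96\pm0.05$ fb for $\Gamma_{ee}=5.56$ keV.

The theoretical error is now somewhat smaller than the one induced by $\Gamma_{ee}$. Further progress calls for a better leptonic width,
the ${\cal O}(\alpha_sv^2)$ correction, and a treatment of QED radiation matched to the \texttt{Belle} 2 event selection.

\appendix

\section{Interference with $Z$ exchange}
\label{app:Z}

The axial coupling of the charm quark allows $e^+e^-\to Z^*\to\jpsi+\jpsi$~\cite{HKQ,GaoGong,ChenZ}.
This amplitude contains one power of $\alpha_s$, so its interference with $F$ should be checked at the present accuracy.
We work at lowest order in $\alpha_s$ and $v$. Only the axial coupling of the electron contributes to the unpolarized interference:
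\beq
{\cal M}_Z=\frac{\sqrt2G_F}{4(1-s/M_Z^2)}\,\langle\jpsi\,\jpsi|\bar c\,\Gamma c|0\rangle,\qquad
\Gamma=\slashed j_5\gamma_5,\qquad j_5^\mu=\bar v\gamma^\mu\gamma_5u .
\eeq
The second $c\bar c$ pair is created either by a gluon or photon of virtuality $s/4$, or by a photon that converts into a meson.
The quark propagator has denominator $s/2$ in every diagram. Because $\gamma^\mu\Pi_1\gamma_\mu=-\slashed a/2$, all diagrams reduce to one trace,
\beq
{\cal T}={\rm Tr}\Big[\big\{\slashed b(\slashed p+m_c)\Gamma+\Gamma(m_c-\slashed p)\slashed b\big\}\Pi_1\Big]+(1\leftrightarrow2),
\qquad p=\tfrac12P_1+P_2 .
\eeq
The identity ${\rm Tr}[\slashed p\slashed c\slashed d\,\Gamma]=-4B(p,c,d)$ gives ${\cal T}=2B(a,b,P_1-P_2)=-4\beta^2\chi/\rho$.
Attaching the color factors and propagators, we get
\beq
\langle\jpsi\,\jpsi|\bar c\,\Gamma c|0\rangle=-\frac{16\pi f^2M^2}{3s^2}\,\alpha_{\rm eff}\,{\cal T},\qquad
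\alpha_{\rm eff}=C_F\alpha_s+e_c^2\alpha\left(1+\frac6r\right).
\eeq
In the normalization of \eqref{FG}, $Z$ exchange therefore adds $-\eta\rho^3\beta^2\chi$ to $F+G$, where
\beq
\eta=\frac{\sqrt2\,G_F\,s\,\alpha_{\rm eff}}{192\pi e_c^2\alpha^2(1-s/M_Z^2)} .
\eeq
Its interference with $g^{(0)}$ is proportional to $3x^2-1$ and integrates to zero. Its interference with $F$ follows from Table~\ref{tab:amp}:
\beq
\frac{d\sigma_Z}{dx}=8\sigma_0\eta\,r^2\beta^2\,\frac{(2+r)x^2-(2-r)}{\cD},\qquad
\sigma_Z=8\sigma_0\eta\,r^2\left[(2+r)I_1-(2-r)\beta^2I_0\right].
\eeq
For $\alpha_s=0.209$ and $\alpha=1/132.6$, we find $\eta=0.042$ and $\sigma_Z=-0.0015$ fb.
The square of the $Z$ amplitude contributes only $2\times10^{-5}$ fb.

\section{Channels with $\psi(2S)$}
\label{app:2S}

The short-distance coefficients do not depend on the radial excitation, so \eqref{master} applies directly to $\psi(2S)+\psi(2S)$.
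For two different mesons, integrating the fragmentation formula of Refs.~\cite{DPS,BBLY} gives
\beq
\sigma_{\rm fr}=\frac{36\pi\Gamma_1\Gamma_2}{M_1M_2s}\left[\frac{1+R^2}{1-R}\ln\frac{1-R+\beta_{12}}{1-R-\beta_{12}}-2\beta_{12}\right],\qquad
R=\frac{M_1^2+M_2^2}{s},\qquad \beta_{12}^2=(1-R)^2-\frac{4M_1^2M_2^2}{s^2},
\eeq
where $\Gamma_{1,2}$ are the leptonic widths. After \eqref{GK} is applied to each meson, the ratio $\sigma/\sigma_{\rm fr}$ is a smooth symmetric
function of $M_1$ and $M_2$. It therefore has no term linear in $M_1-M_2={\cal O}(m_cv^2)$.
Up to ${\cal O}(v^4)$, it equals the equal-mass ratio at $M=(M_1+M_2)/2$.

We take $M_{\psi(2S)}=3.6861$ GeV and $\Gamma_{ee}[\psi(2S)]=2.33$ keV~\cite{PDG}.
The averages \eqref{avg} can be kept, since their dependence on the meson mass is of order $\alpha_sv^2$.
At $\mu_R=\sqrt s/2$ they give $\langle K_{\rm int}\rangle=1.330$ and $\langle K_{\rm nfr}\rangle=1.538$, while \eqref{pole} gives $m_c=1.488$ GeV.
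The results are shown in Table~\ref{tab:2S}. The errors are estimated as in Sec.~\ref{sec:nnlo}, with $v^2=0.375$ and $0.5$ for the two channels.
They rely on the velocity expansion for $\psi(2S)$, which is less secure than for $\jpsi$.
For comparison, Ref.~\cite{BBLY} found $0.95\pm0.36$ and $0.11\pm0.09$ fb, and Ref.~\cite{Braguta} found $1.32\pm0.16$ and $0.20\pm0.06$ fb,
both with older leptonic widths.

\begin{table}[!htbp]
\centering
\setlength{\tabcolsep}{7pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccc|c}
\hline
 & $\sigma_{\rm fr}$ (fb) & Interference & Non-fragmentation & $\vv$ coefficient & $\vv$ & $\sigma$ (fb)\\ \hline\hline
$\jpsi+\psi(2S)$    & 1.704 & $-0.2334$ & 0.0195 & $-0.0905$ & 0.245 & $1.19\pm0.07$\\
$\psi(2S)+\psi(2S)$ & 0.284 & $-0.2946$ & 0.0285 & $-0.1054$ & 0.385 & $0.17\pm0.02$\\ \hline
\end{tabular}
\caption{Cross sections at $\sqrt s=10.58$ GeV through NNLO and ${\cal O}(v^2)$. The third to fifth columns are the tree-level terms
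of \eqref{master}, integrated over $x$ and divided by the fragmentation term.}
\label{tab:2S}
\end{table}

\end{document}
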